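\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem*{notation*}{Notation and Terminology}
\newtheorem*{convention*}{Convention}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Nh}{\operatorname{N}^1_{\neq 1}}
\newcommand{\Nc}{\operatorname{N}^1_{<1}}
\newcommand{\Nef}{\operatorname{Nef}}

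\begin{document}

\title[Automorphisms of iterated blowups]
{Structure and arithmetic degrees of automorphisms of iterated blowups in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $\delta$-primitive automorphism of a $\Q$-factorial klt projective variety $X$ of any dimension, with first dynamical degree $\delta_f>1$.
We show that $X$ has no Fano contraction, and that its divisorial contractions are equivariant after iteration unless $f$ is hyperbolic with $\delta_f$ as its only rate of expansion.
We then consider varieties built from a Mori dream space by smooth blowups and projective bundles, with no restriction on the centres.
On such a variety, every dynamical degree $\delta_f>1$ of an automorphism is attained, after iteration, on a factor which behaves numerically like a hyperk\"ahler manifold.

As an application, we prove the Kawaguchi-Silverman conjecture, and the stronger sAND conjecture, for all automorphisms of these varieties.
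The same holds if we start from an abelian variety, a hyperk\"ahler manifold or a surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\C$, except in arithmetic statements, where the base field is $\Qb$.

Let $f$ be a surjective endomorphism of a projective variety $X$.
Its first dynamical degree $\delta_f$ is the spectral radius of $f^*|_{\N^1(X)}$.
One would like to simplify $(X,f)$, by an equivariant fibration or by a step of the minimal model program (MMP), without changing $\delta_f$.
Meng and Zhang \cite{MZ23} carried this out for smooth threefolds with $\deg f>1$, and deduced the Kawaguchi-Silverman conjecture in that case.
Their conjecture on building blocks would reduce the Kawaguchi-Silverman conjecture to automorphisms.
For automorphisms, however, their starting point is lost: it is the inequality $\deg f>1$ that forces the intersection numbers of a wandering divisor to vanish \cite[Section 5]{MZ23}.

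{\it This paper is about automorphisms, and the dimension is arbitrary.}

\begin{definition}\label{def-main}
Let $f$ be an automorphism of a projective variety $X$.
\begin{enumerate}
\item A {\it factor} of $(X,f)$ is a projective variety $Y$ with an automorphism $g$ and a dominant rational map $\pi:X\dashrightarrow Y$ such that $\pi\circ f=g\circ\pi$.
\item $f$ is {\it $\delta$-primitive} if no iterate $f^s$ has a factor $(Y,g)$ with $0<\dim Y<\dim X$ and $\delta_g=\delta_{f^s}$.
By Lemma \ref{lem-models}, this is the notion of \cite[Definition 1.2]{MZ23}.
\item A {\it leading class} of $f$ is a nef class $D\neq0$ with $f^*D=\delta_fD$.
\item $f$ is {\it $\delta$-hyperbolic} if $\delta_f>1$ and $\R D+\Nc(X)$ contains a big class for some leading class $D$.
Here $\Nc(X)$ is the space of classes $u$ with $(f^i)^*u\to0$ as $i\to+\infty$.
\item $f$ is of {\it hyperk\"ahler type} if $\delta_f>1$, $\dim X$ is even, and there are nef classes $D_\pm$ such that $f^*D_\pm=\delta_f^{\pm1}D_\pm$ and $D_++D_-$ is big.
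Such an $f$ is $\delta$-hyperbolic.
\end{enumerate}
\end{definition}

By Xie \cite{Xie25}, each cohomological Lyapunov multiplier of a $\delta$-hyperbolic automorphism is equal to $\delta_f$ or smaller than $1$.
Hyperk\"ahler type combines Conditions (A) and (B) of Lesieutre and Satriano \cite{LS21}.

Our first result is a counterpart for automorphisms of \cite[Theorem 1.1]{MZ23}, for all steps of the MMP other than flips.

\begin{theorem}\label{mainthm-A}
Let $f$ be a $\delta$-primitive automorphism of a $\Q$-factorial klt projective variety $X$, with $\delta_f>1$.
\begin{enumerate}
\item $X$ admits no Fano contraction.
\item If the exceptional divisor of some divisorial contraction of $X$ is not $f$-periodic, then $f$ is $\delta$-hyperbolic.
\end{enumerate}
\end{theorem}

The proof does not need $f$ to act on the variety which carries the contraction.
So it can be applied along a sequence of contractions, none of which is equivariant.
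We call $X$ a {\it tower over $X_0$} if there are morphisms of smooth projective varieties
$$X=X_r\to X_{r-1}\to\cdots\to X_0,$$
each of which is the blowup of a smooth subvariety or a projective bundle.
Every automorphism of a rational surface lives on a tower over $\mathbb{P}^2$ or $\mathbb{P}^1$.
Towers are also closed under products and under taking flag bundles.

Our structure theorem applies, for instance, when $X_0$ is $\mathbb{P}^n$, a Fano manifold or a toric manifold.

\begin{theorem}\label{mainthm-B}
Let $X$ be a tower over a Mori dream space, and $f$ an automorphism of $X$ with $\delta_f>1$.
\begin{enumerate}
\item $\delta_{f^{-1}}=\delta_f$.
\item Every smooth $\delta$-primitive factor $(Y,g)$ with $\delta_g>1$ is of hyperk\"ahler type.
In particular, after iteration, $f$ has a factor of hyperk\"ahler type with the same first dynamical degree.
\item Some power of $\delta_f$ is a Salem number or a quadratic unit.
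\end{enumerate}
\end{theorem}

The closest earlier work is that of Lesieutre \cite{Les18}.
On a smooth threefold, he showed that a non-periodic exceptional divisor of a divisorial contraction makes an automorphism of positive entropy imprimitive, and he applied this to smooth blowups.
Truong \cite{Tru12,Tru17} proved the equality in (1) for many blowups of threefolds.
The higher-dimensional results of Bayraktar and Cantat \cite{BC13} and of Lesieutre and Litt \cite{LL19} put conditions on the centres.
Theorem \ref{mainthm-B}(2) does not extend to all rational varieties, because of the primitive automorphisms of rational threefolds found by Oguiso and Truong \cite{OT15}.

\vskip 2mm

We turn to arithmetic.
For $x\in X(\Qb)$ and an ample height $h\ge1$, the {\it arithmetic degree}
$\alpha_f(x)=\lim_{i\to+\infty}h(f^i(x))^{1/i}$
exists and is at most $\delta_f$ \cite{KS16a}.

\begin{conjecture}\label{conj}
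Let $f$ be a surjective endomorphism of a projective variety $X$, both defined over a number field $K$.
\begin{enumerate}
\item ({\bf KSC}, \cite{KS16b}) If the forward orbit of $x\in X(\Qb)$ is Zariski dense, then $\alpha_f(x)=\delta_f$.
\item ({\bf sAND}, \cite{MMSZ23}) For each $d>0$, the points $x\in X(\Qb)$ with $[K(x):K]\le d$ and $\alpha_f(x)<\delta_f$ are not Zariski dense.
\end{enumerate}
\end{conjecture}

Since $\alpha_f$ is constant along orbits, sAND implies KSC.

\begin{remark}
Among the known cases of KSC are automorphisms of the following varieties.
\begin{enumerate}
\item Smooth surfaces \cite{Kaw08}.
\item Abelian varieties \cite{KS16a,Sil17}.
\item Hyperk\"ahler manifolds, and threefolds with a Mori fibre space structure \cite{LS21}.
\item Smooth threefolds of positive irregularity \cite{CLO22}.
\item Mori dream spaces \cite{Mat20}. Here every automorphism has $\delta_f=1$.
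\end{enumerate}
In general, Song, Xie and Yang \cite{SXY25} proved that the arithmetic degree of a dense orbit is a cohomological Lyapunov multiplier.
\end{remark}

KSC is unchanged by an equivariant blowup.
A non-equivariant blowup can create new automorphisms, as happens for $\mathbb{P}^2$.
The next theorem covers all of them.

\begin{theorem}\label{mainthm-C}
Let $X$ be a tower over $X_0$, defined over $\Qb$.
Assume that $X_0$ is a Mori dream space, an abelian variety, a hyperk\"ahler manifold, or of dimension at most $2$.
Then KSC and sAND hold for every automorphism of $X$.
\end{theorem}

We do not prove KSC for all automorphisms.
What is left is described below.
Non-periodic flips do occur, already for threefolds \cite{Les18}.

\begin{theorem}\label{mainthm-D}
If KSC (resp.\ sAND) fails for some automorphism, then it fails for a $\delta$-primitive automorphism of a $\Q$-factorial terminal projective variety which is non-uniruled or has a flipping contraction with non-periodic flipping locus.
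\end{theorem}

The main idea is a change of sign.
Let $D_+$ and $D_-$ be nef eigenclasses with different eigenvalues and numerical dimensions $k_+$ and $k_-$.
For any $b\neq0$, the power $(D_+-bD_-)^{k_++k_-}$ is a non-zero multiple of the positive class $D_+^{k_+}D_-^{k_-}$.
If both $D_\pm$ are positive on an extremal ray, then for a suitable $b$ the class $D_+-bD_-$ descends along the contraction.
This forces $D_+^{k_+}D_-^{k_-}$ to vanish on the exceptional divisor, and the dynamical Iitaka fibration of \cite{MZ23} turns the vanishing into geometry.
This step replaces the study of nef cones of ruled surfaces in \cite{Les18}.
Positivity of $D_+$ on the ray comes from bend and break.
To find $D_-$, we use the quasi-nef sequences of Zhang \cite{Zha09} and the Hodge index argument of Dinh and Sibony \cite{DS04}.

\section{Preliminaries}

\begin{notation*}
Let $f$ be an automorphism of a projective variety $X$.
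We denote by $\N^1(X)$ and $\N_1(X)$ the real spaces of divisor and curve classes modulo numerical equivalence, and by $\Nef(X)$ the nef cone.
The space $\Nh(X)\subseteq\N^1(X)$ is the real part of the sum of the generalized eigenspaces of $f^*$ for eigenvalues of modulus $\neq1$.
It is unchanged if $f$ is replaced by $f^s$ with $s\neq0$.
For a surjective morphism $X\to Y$, we regard $\N^1(Y)$ as a subspace of $\N^1(X)$.

For a subvariety $E\subseteq X$ and $u_1,\dots,u_a\in\N^1(X)$, we view $u_1\cdots u_a\cdot E$ as a multilinear form on $\N^1(X)$ in $\dim E-a$ variables.
It is zero if $a>\dim E$.
Equality of such forms is written $\equiv_w$.
\end{notation*}

\begin{convention*}
Divisorial, flipping and Fano contractions are contractions of extremal rays on which the canonical class is negative, as in \cite{KM98}.
Smooth blowups and projective bundles are examples.
\end{convention*}

Since $f^*$ preserves a lattice, its determinant is $\pm1$ on every invariant subquotient of $\N^1(X)$ defined over $\Q$.
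In particular, $\delta_f>1$ implies $\delta_{f^{-1}}>1$.
A factor $(Y,g)$ has $\delta_g\le\delta_f$, with equality if $\dim Y=\dim X$.

We use the Perron-Frobenius theorem in the following form \cite{Bir67}: if a linear map preserves a closed salient convex cone with non-empty interior, then its spectral radius is an eigenvalue with an eigenvector in the cone.
Thus leading classes exist.

The next two lemmas hold over any algebraically closed field of characteristic $0$.

\begin{lemma}\label{lem-models}
Let $f$ be an automorphism of a projective variety $X$.
\begin{enumerate}
\item Every $f$-invariant subfield which is algebraically closed in the function field of $X$ and contains the base field is the function field of a smooth factor.
\item Let $X$ be smooth and $\pi:X\dashrightarrow Y$ a factor.
There is a composition $X'\to X$ of smooth blowups, isomorphic over the domain of $\pi$, such that $f$ lifts to an automorphism of $X'$ and $X'\to Y$ is a morphism.
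\end{enumerate}
\end{lemma}
\begin{proof}
(1) The subfield defines a rational map with irreducible general fibres, and $f$ permutes them.
So $f$ acts biregularly on the closure of the family of general fibres in the Chow variety.
Take a functorial resolution of this closure.

(2) Let $\sigma:\Gamma\to X$ be the normalized graph of $\pi$.
By \cite[Lemma 2.62]{KM98}, there is an effective exceptional Cartier divisor $F$ with $-F$ relatively ample.
Its $f$-orbit is finite, so we may take $F$ invariant.
For large divisible $i$, the ideal $\sigma_*\mathcal{O}(-iF)$ is invariant and its blowup is $\Gamma$.
Apply functorial principalization \cite[Chapter 3]{Kol07} to this ideal.
\end{proof}

\begin{lemma}\label{lem-exist}
If $\delta_f>1$, then some iterate $f^s$ has a smooth $\delta$-primitive factor $(Y,g)$ with $\delta_g=\delta_{f^s}$ and irreducible general fibres.
\end{lemma}
\begin{proof}
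Among the factors of iterates which preserve the dynamical degree, choose one of least dimension.
Apply Lemma \ref{lem-models}(1) to the algebraic closure of its function field in that of $X$.
\end{proof}

\begin{lemma}\label{lem-image}
Let $\pi:X\to Y$ be a surjective morphism of smooth projective varieties, equivariant for automorphisms $f$ and $g$.
The image of a non-periodic prime divisor $E$ is either $Y$ or a non-periodic prime divisor.
\end{lemma}
\begin{proof}
A prime divisor contained in a proper invariant closed subset is one of its components, hence periodic.
So $\pi(E)$ lies in no proper invariant closed subset of $Y$.
In particular, it meets the open set over which $\pi$ is smooth, and has codimension at most $1$.
\end{proof}

\section{Products of eigenclasses}\label{sec-products}

This section adapts quasi-nef sequences \cite{Zha09} to our needs.
The key point is Lemma \ref{lem-hodge}.

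We fix $\pi:X\to Y$, $f$ and $g$ as in Lemma \ref{lem-image}, a very ample divisor $H$ on $X$, and an ample divisor $A$ on $Y$.
Put $n=\dim Y$.
Let $W\subseteq X$ be an irreducible $f$-invariant subvariety.

A convex cone $\K\subseteq\N^1(X)$ with $f^*\K=\K$ is called {\it admissible} in two cases:
\begin{itemize}
\item $\K$ consists of nef classes;
\item $W=X$, and $\K$ is generated by classes having two effective representatives with no common component.
\end{itemize}
For $P,P'\in\K$, the forms $P\cdot W$ and $P\cdot P'\cdot W$ are non-negative on nef classes.
In the second case, this holds because any prime divisor meets one of the two representatives of a generator properly.

\begin{definition}\label{def-eigen}
We define {\it eigenproducts on $W$} by induction on their length.
The empty product is an eigenproduct of weight $1$.
Let $\Theta$ be an eigenproduct of weight $\theta$ and $\K$ an admissible cone.
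A class $M$ in the span of $\K$ is a {\it $\Theta$-eigenclass for $\K$ of weight $m>0$} if
\begin{enumerate}
\item $\Theta\cdot M\cdot W$ is a non-zero limit of forms $\Theta\cdot P\cdot W$ with $P\in\K$, and
\item $\Theta\cdot(f^*M-mM)\cdot W\equiv_w0$.
\end{enumerate}
If $\K=\Nef(Y)$, we simply say {\it $\Theta$-eigenclass}, and we call $\Theta M$ an eigenproduct of weight $\theta m$.
\end{definition}

The following properties follow by induction.
\begin{itemize}
\item[(E1)] $\Theta\cdot W$ is a non-zero limit of forms $N_1\cdots N_a\cdot W$ with $N_i\in\Nef(Y)$.
\item[(E2)] $(\Theta\cdot W)(u_1,u_2,\dots)=\theta\,(\Theta\cdot W)(f^*u_1,f^*u_2,\dots)$.
\item[(E3)] Let $M$ be a $\Theta$-eigenclass for $\K$.
If $\Theta\Theta'$, in some order, is an eigenproduct and $\Theta\Theta'\cdot M\cdot W\not\equiv_w0$, then $M$ is a $\Theta\Theta'$-eigenclass for $\K$ of the same weight.
\end{itemize}
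We shall often use that a non-zero multilinear form which is non-negative on nef classes is positive on ample classes.

\begin{lemma}\label{lem-pf}
Let $\Theta$ be an eigenproduct and $U$ the span of an admissible cone $\K$.
Put
$$U_\Theta:=U/\{u\in U\mid\Theta\cdot u\cdot W\equiv_w0\}.$$
If $U_\Theta\neq0$, then the largest and the smallest modulus of an eigenvalue of $f^*|_{U_\Theta}$ are weights of $\Theta$-eigenclasses for $\K$.
Each of these classes can be chosen in the generalized eigenspace of its weight.
\end{lemma}
\begin{proof}
By (E2), $f^*$ acts on $U_\Theta$.
The closure of the image of $\K$ spans $U_\Theta$.
It is salient, as its members give forms which are non-negative on nef classes.
Apply the Perron-Frobenius theorem to $f^*$ and its inverse, and lift the eigenvectors to the generalized eigenspaces in $U$.
\end{proof}

The next lemma is a variant of an argument in \cite{DS04}.

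\begin{lemma}\label{lem-hodge}
Let $\Theta$ be an eigenproduct.
\begin{enumerate}
\item Let $M$ be a $\Theta$-eigenclass, and $P$ a $\Theta$-eigenclass for an admissible cone.
If their weights differ, then $\Theta\cdot M\cdot P\cdot W\not\equiv_w0$.
\item Let $D_\pm$ be $\Theta$-eigenclasses of different weights, and let $k_\pm$ be maximal with $\Theta\cdot D_\pm^{k_\pm}\cdot W\not\equiv_w0$.
Then $\Theta D_+^iD_-^j$ is an eigenproduct for all $i\le k_+$ and $j\le k_-$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a$ be the length of $\Theta$.
If $a=\dim W-1$, both weights equal $\theta^{-1}$ by (E2).
So $t:=\dim W-a-2\ge0$.
Suppose $\Theta\cdot M\cdot P\cdot W\equiv_w0$.
For ample classes $H_0,\dots,H_t$, put
$$q(u,v):=\Theta\cdot u\cdot v\cdot H_1\cdots H_t\cdot W.$$
By (E1) and the Hodge index theorem, $q$ has at most one positive eigenvalue.
The numbers $q(H_0,H_0)$, $q(M,H_0)$ and $q(P,H_0)$ are positive, while $q(M,M)$ and $q(P,P)$ are non-negative.

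Let $c=q(P,H_0)/q(M,H_0)$.
Then $P-cM$ is orthogonal to $H_0$ and has non-negative square, so it lies in the kernel of $q$.
Hence $c$ is independent of $H_0$.
Being symmetric in $H_0,\dots,H_t$, it is independent of all of them.
Thus $\Theta\cdot P\cdot W\equiv_wc\,\Theta\cdot M\cdot W$, and the two weights agree.

(2) Use induction on $i+j$.
If $ij=0$, apply (E3).
Otherwise, apply (E3) and (1) to $\Theta D_+^{i-1}D_-^{j-1}$.
\end{proof}

\begin{lemma}\label{lem-detect}
Let $\Theta$ be an eigenproduct of length $a$.
Let $E=W$, or let $W=X$ and $E$ be a prime divisor.
Let $\phi:X\to Q$ be a morphism to a projective variety, $L$ an ample class on $Q$, and $t=\dim\phi(E)$.
If $t\ge a$ and $\Theta\cdot E\not\equiv_w0$, then
$$\Theta\cdot L^{t-a}\cdot H^{\dim E-t}\cdot E>0.$$
\end{lemma}
\begin{proof}
Cut $E$ by general members of $|H|$ down to dimension $t$.
On this section $L$ is nef and big, so $cL-H$ is pseudo-effective there for some $c>0$.
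For all nef classes $N_1,\dots,N_a$, we get
$$N_1\cdots N_a\cdot H^{\dim E-a}\cdot E\le c^{t-a}\,N_1\cdots N_a\cdot L^{t-a}\cdot H^{\dim E-t}\cdot E.$$
By (E1), this inequality passes to $\Theta$, and then its left side is positive.
\end{proof}

Intersection numbers on $Y$ are written $(\,\cdots)_Y$.
Up to a positive constant, they are computed on $X$ by multiplying with $H^{\dim X-n}$.
So for $W=X$, properties (E1) and (E2) hold on $Y$ as well.
Moreover $(\Theta\cdot A^{n-a})_Y>0$ by Lemma \ref{lem-detect}.

\section{Curves orthogonal to a leading class}

We now translate $\delta$-primitivity into a statement about curves.
Part (3) below will make leading classes positive on extremal rays.

\begin{proposition}\label{prop-curves}
Let $g$ be a $\delta$-primitive automorphism of a smooth projective variety $Y$ with $\delta_g>1$, and $D$ a leading class.
\begin{enumerate}
\item $Y$ is not covered by curves of $D$-degree zero.
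\item If $\gamma\in\N_1(Y)$ is non-negative on all effective divisors and $D\cdot\gamma=0$, then $K_Y\cdot\gamma\ge0$.
\item Let $S$ be a non-periodic prime divisor.
If $\eta\in\N_1(Y)$ is non-negative on all prime divisors other than $S$ and $K_Y\cdot\eta<0$, then $D\cdot\eta\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\phi:Y\dashrightarrow Y'$ be the nef reduction of $D$; see \cite{BCE+02} for line bundles and \cite{Leh14} for $\R$-divisors.
Its general fibres are irreducible, $D$ is numerically trivial on them, and it contracts every curve of $D$-degree zero through a very general point.
These properties determine $\phi$ birationally, so $g$ preserves it.
By Lemma \ref{lem-models}, we may assume that $\phi$ is a morphism onto a smooth factor $(Y',g')$.

Suppose (1) fails.
Then $0<\dim Y'<\dim Y$, so $\delta_{g'}<\delta_g$.
Apply Section \ref{sec-products} to $\phi$, with $W=Y$.
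Lemmas \ref{lem-pf} and \ref{lem-detect} give an eigenproduct $\Theta$ of length $\dim Y'$.
Its factors have weight at most $\delta_{g'}$.
Repeated use of Lemma \ref{lem-hodge}(1), with $P=D$, gives $\Theta\cdot D\cdot Y\not\equiv_w0$.
This is impossible, since $\Theta$ is a multiple of a general fibre of $\phi$.

(2) Suppose $K_Y\cdot\gamma<0$.
Choose an ample $\Q$-divisor $A$ with $(K_Y+A)\cdot\gamma<0$.
For each $t>0$, the class $K_Y+A+tD$ is not pseudo-effective.
By \cite{BDPP13}, it is negative on a covering family of irreducible curves.
By the Miyaoka-Mori theorem \cite[Theorem II.5.8]{Kol96}, a general point of $Y$ lies on a rational curve $R$ with
$$(A+tD)\cdot R\le2\dim Y.$$
Curves of $A$-degree at most $2\dim Y$ have only finitely many numerical classes.
So $D\cdot R=0$ when $t$ is large, contrary to (1).

(3) Suppose $D\cdot\eta=0$ and put $\eta_i=(g^i)_*\eta$.
Take a non-trivial relation $\sum c_i\eta_i=0$.
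Since $K_Y\cdot\eta_i=K_Y\cdot\eta\neq0$, both signs occur among the $c_i$.
Put
$$\gamma:=\sum_{c_i>0}c_i\eta_i=\sum_{c_i<0}|c_i|\,\eta_i.$$
The class $\eta_i$ can be negative only on the prime divisor $g^i(S)$, and these divisors are distinct.
So for each prime divisor, one of the two expressions shows that $\gamma$ is non-negative on it.
As $D\cdot\gamma=0$ and $K_Y\cdot\gamma<0$, this contradicts (2).
\end{proof}

\section{Extremal contractions}

This section is the core of the paper.
Its main result is Theorem \ref{thm-key}.

\begin{setting}\label{setting}
We keep $\pi:X\to Y$, $f$, $g$, $H$, $A$ and $n$ from Section \ref{sec-products}.
We assume that $g$ is $\delta$-primitive with $\delta:=\delta_g>1$, and fix a leading class $D$ of $g$.
In addition, we are given:
\begin{enumerate}
\item a surjective morphism $\rho:X\to V$ onto a $\Q$-factorial klt projective variety, with $\Nh(Y)\subseteq\N^1(V)$ inside $\N^1(X)$;
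\item a divisorial or Fano contraction $\tau:V\to V'$ of the ray of a curve $\ell$, with $\Nh(Y)\cdot\ell\neq0$.
\end{enumerate}
We do not assume that $f$ acts on $V$.

In the divisorial case, $E_V$ denotes the exceptional divisor, and $E\subset X$ is a prime divisor with $\rho(E)=E_V$.
In the Fano case, $E_V=V$ and $E=X$.
Put $Z=\tau(E_V)$ and $e=\dim E_V$, so that $e>\dim Z$.
\end{setting}

A class in $\N^1(V)$ orthogonal to $\ell$ comes from $V'$ \cite[Theorem 3.7]{KM98}.
Therefore
\begin{equation}\label{eq-vanish}
u_1\cdots u_e\cdot E\equiv_w0\quad\text{if all }u_i\in\N^1(V)\text{ and }u_i\cdot\ell=0.
\end{equation}

Let $F$ be a general fibre of $E\to Z$ and put $C:=H^{\dim F-1}\cdot F\in\N_1(X)$.
This class is rational, and $\rho_*C$ is a positive multiple of $\ell$.
It is non-negative on every prime divisor other than $E$.
In the divisorial case, $\rho^*E_V\cdot C<0$, and hence $E\cdot C<0$.

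If $E$ is periodic, we replace $f$ by an iterate which preserves it and put $W=E$.
Otherwise we put $W=X$.
An eigenproduct $\Theta$ on $W$ is called {\it adapted} if its factors lie in $\Nh(Y)$ and are orthogonal to $\ell$, and $\Theta\cdot E\not\equiv_w0$.
The empty product is adapted.
An adapted product has length at most $\dim Z$.

\begin{lemma}\label{lem-adapted}
Let $\Theta$ be adapted.
\begin{enumerate}
\item If $u\in\N^1(X)$ and $\Theta\cdot u\cdot W\equiv_w0$, then $u\cdot C=0$.
\item $\Nh(Y)$ contains $\Theta$-eigenclasses of weight $>1$ and of weight $<1$.
\item Suppose $E$ is not periodic.
Then the span of the classes $f^i(E)$ contains $\Theta$-eigenclasses $P_+$ and $P_-$ for an admissible cone, of weights $\ge1$ and $\le1$ respectively.
\item If $M\in\Nh(Y)$ is a $\Theta$-eigenclass of weight $\neq1$ and $M\cdot\ell=0$, then $\Theta M$ is adapted.
\end{enumerate}
\end{lemma}
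\begin{proof}
(1) Let $a$ be the length of $\Theta$, and $L_0$ an ample class on $V'$.
On $E$, the product $\Theta\cdot L_0^{\dim Z-a}$ is pulled back from a zero-cycle on $Z$.
So
$$\Theta\cdot L_0^{\dim Z-a}\cdot H^{\dim F-1}\cdot E\equiv_wc\,C$$
for some $c\in\R$.
Lemma \ref{lem-detect} gives $c>0$.

(2) Let $\K$ be any admissible cone whose span $U$ is defined over $\Q$ and is not orthogonal to $C$.
Put
$$U^0:=\{u\in U\mid(f^i)^*u\cdot C=0\text{ for all }i\in\Z\}.$$
By (1), $U/U^0$ is a non-zero quotient of $U_\Theta$.
It is defined over $\Q$, so $f^*$ has determinant $\pm1$ on it.
By Lemma \ref{lem-pf}, there are $\Theta$-eigenclasses for $\K$ of weights $\ge1$ and $\le1$.

For $\K=\Nef(Y)$, we have $\Nh(Y)\not\subseteq U^0$.
So $U/U^0$ has an eigenvalue of modulus $\neq1$, and both inequalities can be made strict.

(3) Write $E_i=f^i(E)$.
Let $\K$ be generated by the positive parts of all $\Q$-linear relations among the classes $E_i$.
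This cone is admissible.
By the proof of (2), it suffices to find $P\in\K$ with $P\cdot C\neq0$.

Choose a relation $\sum_{i\ge0}c_iE_i\equiv0$ with $c_0>0$.
We have $E_0\cdot C<0$, and $E_i\cdot C\ge0$ for $i\neq0$.
So $E_j\cdot C>0$ for some $j>0$.
Take for $P$ the positive part of the relation $\sum c_iE_{i+j}\equiv0$.

(4) This is clear if $W=E$.
Otherwise, the weight of one of $P_\pm$ differs from that of $M$.
By Lemma \ref{lem-hodge}(1), $\Theta M\cdot E_i\not\equiv_w0$ for some $i$.
By (E2), this also holds for $i=0$.
\end{proof}

\begin{lemma}[Sign Lemma]\label{lem-sign}
Let $\Theta$ be adapted.
Let $D_\pm\in\Nh(Y)$ be $\Theta$-eigenclasses of different weights with $D_+\cdot\ell\neq0$ and $D_-\cdot\ell\neq0$.
With $k_\pm$ as in Lemma \ref{lem-hodge}(2), the eigenproduct $\Xi:=\Theta D_+^{k_+}D_-^{k_-}$ satisfies $\Xi\cdot E\equiv_w0$.
\end{lemma}
\begin{proof}
Suppose not, and let $t$ be the length of $\Xi$.
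All its factors come from $V$, so $t\le e$.
Let $L$ be an ample class on $V$.
By Lemma \ref{lem-detect}, $\Xi\cdot L^{e-t}\cdot E\not\equiv_w0$.

Choose $b\neq0$ and $b'$ such that
\begin{equation}\label{eq-BL}
B:=D_+-bD_-\quad\text{and}\quad L':=L-b'D_+
\end{equation}
are orthogonal to $\ell$.
By the maximality of $k_\pm$,
$$\Theta\cdot B^{k_++k_-}\cdot L'^{\,e-t}\cdot E\equiv_w\binom{k_++k_-}{k_+}(-b)^{k_-}\,\Xi\cdot L^{e-t}\cdot E.$$
The left side vanishes by \eqref{eq-vanish}, and the right side does not.
\end{proof}

We call $(\Theta,D_-)$ a {\it final pair} if $\Theta$ is adapted, all factors of $\Theta$ have weight $<1$, and $D_-\in\Nh(Y)$ is a $\Theta$-eigenclass of weight $<1$ with $D_-\cdot\ell\neq0$.
Final pairs exist: take such a $\Theta$ of maximal length, and use Lemma \ref{lem-adapted}(2) and (4).

\begin{theorem}\label{thm-key}
In Setting \ref{setting}, the contraction $\tau$ is divisorial, $E$ is not periodic, and $S:=\pi(E)$ is a non-periodic prime divisor.

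Assume further that $D\cdot\ell\neq0$, and let $(\Theta,D_-)$ be any final pair.
Then $D_+:=D$ is a $\Theta$-eigenclass, and the following hold.
\begin{enumerate}
\item Every eigenproduct $\Psi$ on $X$ of length $t<n$ satisfies $(\Psi\cdot S\cdot A^{n-t-1})_Y>0$.
\item The eigenproduct $\Theta D_+^{k_+}D_-^{k_-}$ has length $n$.
\item $g$ is $\delta$-hyperbolic.
\end{enumerate}
\end{theorem}
\begin{proof}
Take an adapted product of maximal length.
By Lemma \ref{lem-adapted}(2) and (4), the Sign Lemma applies to it.
We obtain an eigenproduct $\Xi$ on $W$ with $\Xi\cdot E\equiv_w0$.
Hence $W\neq E$.
So $E$ is not periodic, $\tau$ is divisorial, and $W=X$.

If $t$ is the length of $\Xi$, then $(\Xi\cdot A^{n-t})_Y>0$.
Thus $E$ cannot dominate $Y$.
By Lemma \ref{lem-image}, $S$ is a non-periodic prime divisor.

Now assume $D\cdot\ell\neq0$, and let $(\Theta,D_-)$ be a final pair.
By Lemma \ref{lem-adapted}(1), $D$ is a $\Theta$-eigenclass of weight $\delta$.
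From now on, $\Xi:=\Theta D_+^{k_+}D_-^{k_-}$.
By the Sign Lemma and (E2), $\Xi\cdot f^i(E)\equiv_w0$ for all $i$.

\vskip 2mm
(1) The class $P_+$ of Lemma \ref{lem-adapted}(3) satisfies $\Xi\cdot P_+\cdot X\equiv_w0$.
By Lemma \ref{lem-hodge}(1), its weight is that of $D_+$ or of $D_-$.
Since it is at least $1$, it equals $\delta$.
So $\delta$ is an eigenvalue of $f^*$ on the span of the orbit of $E$.
As $E\le\pi^*S$, we get
\begin{equation}\label{eq-growth}
\limsup_{i\to+\infty}\big((g^i)^*S\cdot A^{n-1}\big)_Y^{1/i}\ge\delta.
\end{equation}

Let $\phi:Y\dashrightarrow Y'$ be the dynamical Iitaka fibration of $S$ \cite[Lemma 4.2 and Theorem 4.6]{MZ23}.
It is equivariant, $S$ does not dominate $Y'$, and $\dim Y'>0$ is the largest Iitaka dimension of a finite sum of the divisors $g^i(S)$.
By Lemma \ref{lem-models}, we may take $(Y',g')$ to be a smooth factor, and resolve $\phi$ by equivariant morphisms $\mu:Y_1\to Y$ and $\phi_1:Y_1\to Y'$.

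Choose an effective ample divisor $A'$ containing the image of $S$.
Then $(g^i)^*S\le\mu_*\phi_1^*(g'^i)^*A'$.
So \eqref{eq-growth} gives $\delta_{g'}=\delta$.
Since $g$ is $\delta$-primitive, $\dim Y'=n$.
Thus some finite sum $\Sigma$ of the divisors $g^i(S)$ is big.

If $(\Psi\cdot S\cdot A^{n-t-1})_Y=0$, then the form $\Psi\cdot S$ on $\N^1(Y)$ vanishes.
By (E2), so does $\Psi\cdot\Sigma$.
But $\Sigma-\epsilon A$ is pseudo-effective for some $\epsilon>0$, and $(\Psi\cdot A^{n-t})_Y>0$.
This is a contradiction.

\vskip 2mm
(2) Since $\Xi\cdot E\equiv_w0$, the form $\Xi\cdot S$ on $\N^1(Y)$ vanishes.
By (1), $\Xi$ has length $n$.

\vskip 2mm
(3) Put $k=k_+<n$.
By (2) and (E3), we can reorder $\Xi$ as an eigenproduct $D^kM_1\cdots M_{n-k}$ in which each $M_i$ has weight $<1$.
If $M$ were a $D^k$-eigenclass of weight $\ge1$, then Lemma \ref{lem-hodge}(1) would give $\Xi\cdot M\cdot X\not\equiv_w0$.
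This is impossible for a product of $n+1$ classes from $Y$.
Hence $D^{k+1}\cdot X\equiv_w0$.
Moreover, by Lemma \ref{lem-pf}, all eigenvalues of $g^*$ on $\N^1(Y)_{D^k}$ have modulus $<1$.

Put $A_i=(g^i)^*A$. Then
$$\lim_{t\to+\infty}\frac{((tD+A)^{n-1}\cdot A_i)_Y}{((tD+A)^n)_Y}
=\frac{n-k}{n}\cdot\frac{(D^k\cdot A^{n-k-1}\cdot A_i)_Y}{(D^k\cdot A^{n-k})_Y},$$
and the right side tends to $0$ as $i\to+\infty$.
By Siu's criterion \cite[Theorem 2.2.15]{Laz04}, $tD+A-2A_i$ is big for some $t,i>0$.

Suppose that $U:=\R D+\Nc(Y)$ contains no big class.
The curve classes which vanish on $U$ and are non-negative on effective divisors then form a non-zero closed salient invariant cone.
It contains some $\gamma\neq0$ with $g_*\gamma=\alpha\gamma$ and $\alpha>0$.
Since $\gamma$ vanishes on $\Nc(Y)$, we have $\alpha\ge1$.
Then
$$0\le(tD+A-2A_i)\cdot\gamma=(1-2\alpha^i)\,A\cdot\gamma<0,$$
which is absurd.
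\end{proof}

The following refinement is needed only for Theorem \ref{mainthm-B}.

\begin{lemma}\label{lem-second}
Assume $D\cdot\ell\neq0$.
Let $(\Theta,D_-)$ be a final pair, $m$ the weight of $D_-$, and $\nu=k_++k_-$.
Let $\Psi$ range over the products $\Theta D_+^iD_-^j$ with $i+j=\nu-2$.
\begin{enumerate}
\item Let $w\in\N^1(Y)\otimes\C$ satisfy $g^*w=\beta w$ with $|\beta|^2\notin\{\delta^2,\delta m,m^2\}$.
Then $\Psi\cdot w\cdot E\equiv_w0$ for all $\Psi$.
\item If $u\in\N^1(V)\otimes\C$ satisfies $\Psi\cdot u\cdot E\equiv_w0$ for all $\Psi$, then $u\cdot\ell=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume $i\le k_+$ and $j\le k_-$, since otherwise $\Psi\cdot X\equiv_w0$.
By Theorem \ref{thm-key}(2) and (E2), the product $\Theta D_+^{k_+}D_-^{k_-}$ has weight $1$.
So $\Psi$ has length $n-2$, and weight $\delta^{-2}$, $(\delta m)^{-1}$ or $m^{-2}$.
Each of $\Psi D_\pm$ is either zero or has weight $\delta^{-1}$ or $m^{-1}$.

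The form $q(u,v)=(\Psi\cdot u\cdot v)_Y$ has at most one positive eigenvalue, and $D_++D_-$ has positive square.
By (E2) and the assumption on $\beta$,
$$q(w,\overline{w})=q(w,D_+)=q(w,D_-)=0.$$
Hence $w$ lies in the kernel of $q$.
In particular, $(\Psi\cdot w\cdot S)_Y=0$.
Finally, $\Psi\cdot w\cdot E$ is this number times a general fibre of $E\to S$.

(2) By Theorem \ref{thm-key}(1), $\Theta D_+^{k_+}D_-^{k_--1}\cdot E\not\equiv_w0$.
This product consists of $n-1$ classes from $V$, so $e\ge n-1$.
Take $B$ and $L'$ as in \eqref{eq-BL}.
For all $v_1,\dots,v_{n-1}\in\N^1(Y)$, we have
$$v_1\cdots v_{n-1}\cdot L'^{\,e-n+1}\cdot H^{\dim E-e}\cdot E=\lambda\,(v_1\cdots v_{n-1}\cdot S)_Y.$$
Here $\lambda$ is the degree of $L^{e-n+1}\cdot H^{\dim E-e}$ on a general fibre of $E\to S$.
Lemma \ref{lem-detect}, applied to the product above, shows that $\lambda>0$.

Suppose $u\cdot\ell\neq0$, and choose $c\neq0$ with $(u-cD_+)\cdot\ell=0$.
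Apply \eqref{eq-vanish} to
$$\Theta B^{\nu-1}L'^{\,e-n+1}\quad\text{and}\quad\Theta B^{\nu-2}(u-cD_+)L'^{\,e-n+1}.$$
The term containing $u$ vanishes by assumption.
We obtain
$$(\Theta\cdot B^{\nu-1}\cdot S)_Y=(\Theta\cdot B^{\nu-2}\cdot D_+\cdot S)_Y=0.$$
Thus the polynomial
$$\psi(x,y):=(\Theta\cdot(xD_++yD_-)^{\nu-1}\cdot S)_Y=x^{k_+-1}y^{k_--1}(c_1x+c_2y)$$
and its derivative in $x$ both vanish at $(1,-b)$.
As $b\neq0$, this forces $c_1=0$.
However, $c_1>0$ by Theorem \ref{thm-key}(1).
\end{proof}

\section{Proof of Theorem \ref{mainthm-A}}

\begin{proof}[Proof of Theorem \ref{mainthm-A}]
Write $V$ for the given variety.
Let $\rho:Y\to V$ be an equivariant resolution, $g$ the lifted automorphism, and $D$ a leading class of $g$.
The space $\N^1(Y)$ is the direct sum of $\N^1(V)$ and the span of the $\rho$-exceptional divisors.
On the latter, $g^*$ has finite order.
So $\Nh(Y)\subseteq\N^1(V)$.
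We use Setting \ref{setting} with $X=Y$.

(1) Suppose $\tau$ is a Fano contraction of $V$.
Then $D\cdot\ell\neq0$ by Proposition \ref{prop-curves}(1).
This contradicts the first assertion of Theorem \ref{thm-key}.

(2) Suppose $\tau$ is divisorial with non-periodic exceptional divisor $E_V$.
Let $E\subset Y$ be its strict transform.
Define $\eta\in\N_1(Y)$ by $u\cdot\eta=\rho_*u\cdot\ell$.
Curves in the ray of $\ell$ cover $E_V$, so $\eta$ is non-negative on all prime divisors other than $E$.
Also $K_Y\cdot\eta=K_V\cdot\ell<0$.
By Proposition \ref{prop-curves}(3), $D\cdot\ell\neq0$.
By Theorem \ref{thm-key}(3), $g$ is $\delta$-hyperbolic.
The classes involved lie in $\N^1(V)$, so the same holds on $V$.
\end{proof}

\section{Towers of blowups and projective bundles}

We go down a tower until the eigenclasses of a factor stop descending.
Proposition \ref{prop-tower} shows that Theorem \ref{thm-key} applies at that step.

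Let $X=X_r\to\cdots\to X_0$ be a tower, with trivial steps omitted, and let $f$ be an automorphism of $X$.
Let $(Y,g)$ be a smooth $\delta$-primitive factor of dimension $n$, with $\delta_g>1$ and leading class $D$.
By Lemma \ref{lem-models}(2), we may extend the tower upwards and assume that $\pi:X\to Y$ is a morphism.

Write $\rho_l:X\to X_l$ and $\tau_l:X_l\to X_{l-1}$ for the projections.
Let $E_l$ be the exceptional divisor of $\tau_l$, or $X_l$ if $\tau_l$ is a bundle.
By a {\it line} $\ell_l$, we mean a line in a positive-dimensional fibre of $\tau_l$.
Put
$$j:=\min\{l\mid\Nh(Y)\subseteq\N^1(X_l)\}.$$
Consider the following property.
\begin{itemize}
\item[$(*_l)$] There are an invariant dense open set $Y^\circ\subseteq Y$ and an open set $X_l^\circ\subseteq X_l$ with $\rho_l^{-1}(X_l^\circ)=\pi^{-1}(Y^\circ)$, such that $\pi$ factors there through a smooth proper morphism $\pi_l:X_l^\circ\to Y^\circ$.
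\end{itemize}
Under $(*_l)$, we denote by $\pi_l^*$ the pullback of divisors by the rational map $X_l\dashrightarrow Y$, which is defined in codimension $1$.
If a class of $\N^1(Y)$ lies in $\N^1(X_l)$, then it equals its pullback by $\pi_l$.

\begin{lemma}\label{lem-K}
Assume $(*_l)$, and that $\tau_l$ is a blowup.
If $\pi_l$ is non-constant on some line $\ell_l$ meeting $X_l^\circ$, then $\pi_l^*K_Y\cdot\ell_l<0$.
\end{lemma}
\begin{proof}
Let $\mathcal{N}$ be the normal bundle of $\ell_l$.
It has a filtration with quotients among $\mathcal{O}(1)$, $\mathcal{O}$ and $\mathcal{O}(-1)$, and the last one occurs only once.
So line subsheaves of $\bigwedge^{n-1}\mathcal{N}^\vee$ have degree at most $1$.

Pullback of $n$-forms gives a map $\mathcal{O}(\pi_l^*K_Y)\to\Omega^n_{X_l}$ in codimension $1$, hence everywhere.
The composition
$$\mathcal{O}(\pi_l^*K_Y)|_{\ell_l}\to\Omega^n_{X_l}|_{\ell_l}\to\Omega^1_{\ell_l}\otimes\textstyle\bigwedge^{n-1}\mathcal{N}^\vee$$
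is non-zero, because $\pi_l$ is smooth at a general point of $\ell_l$ and does not contract $\ell_l$.
Thus $\pi_l^*K_Y\cdot\ell_l\le-2+1$.
\end{proof}

\begin{proposition}\label{prop-tower}
Property $(*_j)$ holds.
If $j\ge1$, then $\tau_j$ fits into Setting \ref{setting}, and $D\cdot\ell_j\neq0$.
In this case, $\tau_j$ is a blowup, $\pi_j^*K_Y\cdot\ell_j<0$, and $g$ is $\delta$-hyperbolic.
\end{proposition}
\begin{proof}
We begin with a claim.

\begin{claim}\label{claim}
Let $l\ge\max\{j,1\}$.
Assume $(*_l)$ and $D\cdot\ell_l=0$.
After shrinking $Y^\circ$, every fibre of $\tau_l$ which meets $X_l^\circ$ is contained in a fibre of $\pi_l$.
\end{claim}

If $\tau_l$ is a bundle, put $E=X$.
Otherwise, let $E\subset X$ be a prime divisor mapping onto $E_l$.
Put $S=\pi(E)$.
If $S\neq Y$ is periodic, remove its orbit from $Y^\circ$.
Then $E_l$ misses $X_l^\circ$, and the claim holds.
By Lemma \ref{lem-image}, in the remaining cases $S$ is $Y$ or a non-periodic prime divisor.

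Suppose $\pi_l$ is non-constant on some line meeting $X_l^\circ$.
Then it is so on a general line.
If $S=Y$, the images of these lines cover $Y$ and have $D$-degree zero.
This contradicts Proposition \ref{prop-curves}(1).

If $S$ is a divisor, define $\eta\in\N_1(Y)$ by $u\cdot\eta=\pi_l^*u\cdot\ell_l$.
For a prime divisor $G\neq S$, the effective divisor $\pi_l^*G$ does not contain $E_l$, so $G\cdot\eta\ge0$.
We have $D\cdot\eta=0$, and $K_Y\cdot\eta<0$ by Lemma \ref{lem-K}.
This contradicts Proposition \ref{prop-curves}(3).

So $\pi_l$ is constant on $F\cap X_l^\circ$ for every fibre $F$ of $\tau_l$.
Since $\pi_l$ is proper, this open subset of $F$ is complete.
Hence it is empty or equal to $F$, which proves the claim.

\vskip 2mm
Property $(*_r)$ holds by generic smoothness.
If $l>j$, then $D\cdot\ell_l=0$.
By the claim and the rigidity lemma, $\pi_l$ descends to the open set $\tau_l(X_l^\circ)$.
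The resulting morphism is proper with surjective differential.
So $(*_l)$ implies $(*_{l-1})$, and we reach $(*_j)$.

Let $j\ge1$.
By the minimality of $j$, we have $\Nh(Y)\cdot\ell_j\neq0$, so Setting \ref{setting} holds.
By Theorem \ref{thm-key}, $\tau_j$ is a blowup and $S$ is a non-periodic divisor.
Hence $E_j$ meets $X_j^\circ$ for every choice of $Y^\circ$.
No line is contained in a fibre of $\pi_j$, since $\Nh(Y)\cdot\ell_j\neq0$.
Claim \ref{claim} therefore gives $D\cdot\ell_j\neq0$.
Now apply Lemma \ref{lem-K} and Theorem \ref{thm-key}(3).
\end{proof}

It remains to look at the bottom of the tower.

\begin{lemma}\label{lem-bottom}
Suppose $j=0$.
\begin{enumerate}
\item $X_0$ is not a Mori dream space.
\item If $X_0$ is hyperk\"ahler or $\dim X_0\le2$, then $g$ is $\delta$-hyperbolic.
\item If $X_0$ is abelian and $\pi$ has irreducible general fibres, then $Y$ is birational to a quotient abelian variety of $X_0$.
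\end{enumerate}
\end{lemma}
\begin{proof}
(1) On a Mori dream space, every nef class is a non-negative combination of semi-ample classes \cite{HK00}.
So $D$ would be the pullback of an ample class by a surjective morphism $X_0\to Q$ with connected fibres.
Then $\dim Q$ is the numerical dimension of $D$.
This is less than $n$, because $(D^n)_Y=\delta_g^n(D^n)_Y$.
So $\pi_0$ does not contract the general fibres of $X_0\to Q$.
This contradicts Proposition \ref{prop-curves}(1).

(2) Let $D'$ be a leading class of $g^{-1}$.
Then $D'\in\Nc(Y)$, and $D$, $D'$ are non-proportional nef classes on $X_0$.
In particular $\dim X_0\ge2$.
Their sum has positive square for the intersection form or the Beauville-Bogomolov form, so it is big on $X_0$.
Since $\dim X_0\ge n$ by $(*_0)$, it is big on $Y$.

(3) The fibres of $\pi_0$ are smooth connected projective subvarieties with trivial normal bundle, hence with trivial canonical bundle.
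By Ueno's theorem \cite[Section 10]{Uen75}, they are translates of abelian subvarieties.
Abelian subvarieties do not deform, so all fibres are translates of the same one.
\end{proof}

\section{Proof of Theorem \ref{mainthm-B}}

\begin{proof}[Proof of Theorem \ref{mainthm-B}]
Let $(Y,g)$ be any smooth $\delta$-primitive factor of an iterate of $f$, with $\delta:=\delta_g>1$.
We use the notation of the previous section.
By Lemma \ref{lem-bottom}(1), $j\ge1$.
By Proposition \ref{prop-tower}, we may apply Theorem \ref{thm-key} and Lemma \ref{lem-second} with $V=X_j$ and $\ell=\ell_j$.

\begin{claim}\label{claim-rec}
$\delta^{-1}$ is an eigenvalue of $g^*|_{\N^1(Y)}$.
\end{claim}

Put $T=Y\setminus Y^\circ$.
By equivariant smooth blowups of $Y$ and $X$ over $T$, we may assume that $T$ is a divisor or empty.
This changes neither $\Nh(Y)$ nor $j$, and it preserves $(*_j)$.

Let $(\Theta,D_-)$ be a final pair.
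The weight $m$ of $D_-$ is an eigenvalue of $g^*$.
Suppose $\delta m\neq1$.
The classes $K_Y$ and $T$ are invariant, so Lemma \ref{lem-second}(1) gives
$$\Psi\cdot\pi^*K_Y\cdot E\equiv_w\Psi\cdot\pi^*T\cdot E\equiv_w0$$
for all $\Psi$ as in that lemma.
For each component $G$ of $\pi^*T$, we have $G\neq E$, so the form $\Psi\cdot G\cdot E$ is non-negative on nef classes.
Hence all these forms vanish.

Put $\kappa=\pi_j^*K_Y\in\N^1(X_j)$.
By $(*_j)$, the difference $\rho_j^*\kappa-\pi^*K_Y$ is supported on $\pi^{-1}(T)$.
So $\Psi\cdot\kappa\cdot E\equiv_w0$ for all $\Psi$.
By Lemma \ref{lem-second}(2), $\kappa\cdot\ell=0$.
This contradicts Proposition \ref{prop-tower}, and the claim follows.

\vskip 2mm
(1) Let $(X',f')$ be any factor of an iterate of $f$, with $\delta_{f'}>1$.
Apply Claim \ref{claim-rec} to the factor of an iterate of $f'$ given by Lemma \ref{lem-exist}.
We get $\delta_{f'^{-1}}\ge\delta_{f'}$.
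The same argument for $f^{-1}$ gives the opposite inequality.
So
\begin{equation}\label{eq-sym}
\delta_{f'^{-1}}=\delta_{f'}
\end{equation}
for all such factors, and in particular for $(X,f)$.

(2) By \eqref{eq-sym}, $g^{-1}$ is also $\delta$-primitive, with first dynamical degree $\delta$.
Let $D_-$ be a leading class of $g^{-1}$.
The index $j$ is the same for $g$ and $g^{-1}$.
So Proposition \ref{prop-tower}, applied to $g^{-1}$, gives $D_-\cdot\ell\neq0$.
Thus the empty product and $D_-$ form a final pair.

By Theorem \ref{thm-key}(2), $k_++k_-=n$ and $(D_+^{k_+}\cdot D_-^{k_-})_Y>0$.
So $D_++D_-$ is big.
Invariance of this intersection number gives $\delta^{k_+-k_-}=1$, and hence $n=2k_+$.
The last assertion of (2) follows from Lemma \ref{lem-exist}.

(3) By Lemma \ref{lem-exist}, it is enough to treat $\delta$.
The $\delta$-eigenspace of $g^*$ is defined over $\Q(\delta)$.
So it contains a class $w$, defined over $\Q(\delta)$, with $w\cdot C\neq0$.
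Since $C$ is rational, each conjugate $\beta$ of $\delta$ has an eigenvector $w_\beta$ with $w_\beta\cdot C\neq0$.
If $|\beta|\neq1$, then $w_\beta\in\N^1(X_j)\otimes\C$.
Lemma \ref{lem-second}, with $m=\delta^{-1}$, now shows that every conjugate has modulus $\delta$, $1$ or $\delta^{-1}$.

Let $s$ be the number of conjugates of modulus $\delta$.
As $\delta$ is a unit, exactly $s$ conjugates have modulus $\delta^{-1}$.
By Boyd \cite{Boy94}, an irreducible integer polynomial with exactly $s$ roots of maximal modulus, one of them real, is a polynomial in $x^s$.
So $\delta^s$ has exactly one conjugate outside the unit circle and exactly one inside.
It is therefore a Salem number or a quadratic unit.
\end{proof}

\section{Applications: Proofs of Theorems \ref{mainthm-C} and \ref{mainthm-D}}

In this section, all varieties and maps are defined over $\Qb$.
Both conjectures are trivial if $\delta_f=1$, and they are unchanged by iteration.

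The geometric results above apply because $\delta$-primitivity over $\Qb$ implies $\delta$-primitivity over $\C$.
Indeed, a smooth factor $(Y,g)$ over $\C$ can be spread out and specialized to $\Qb$.
This preserves $\dim Y$ and the numbers $(g^i)^*A\cdot A^{\dim Y-1}$, hence also $\delta_g$.

\begin{lemma}\label{lem-up}
Let $\pi:X\dashrightarrow Y$ be a factor with $\delta_g=\delta_f$.
If KSC (resp.\ sAND) holds for $g$, then it holds for $f$.
\end{lemma}
\begin{proof}
The domain of $\pi$ is $f$-invariant.
On it, ample heights $h_X,h_Y\ge1$ satisfy $h_Y\circ\pi\le c\,h_X$.
So $\alpha_g(\pi(x))\le\alpha_f(x)$ there.
Also, $\pi$ sends dense orbits to dense orbits, and points of bounded degree to points of bounded degree.
\end{proof}

The next proof follows the canonical height method of \cite{Kaw08,LS21}.
For KSC alone, one could use \cite{SXY25} instead.

\begin{proposition}\label{prop-height}
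Let $g$ be a $\delta$-hyperbolic automorphism of a smooth projective variety $Y$.
There is a proper closed subset outside of which the points with $\alpha_g(y)<\delta_g$ are periodic and have bounded height.
In particular, sAND holds for $g$.
\end{proposition}
\begin{proof}
Choose a leading class $D$ such that $U=\R D+\Nc(Y)$ contains a big class.
Consider all effective $\R$-divisors $F$ such that $U$ contains the sum of $F$ and an ample class.
Let $\mathbf{B}$ be the intersection of their supports.
It is a proper invariant closed subset, and finitely many of the $F$ suffice to cut it out.

Fix an ample height $h\ge1$.
The height of a numerically trivial divisor is $O(\sqrt{h})$.
By \cite[Theorem 5]{KS16b}, there is a function $\hat h=h_D+O(\sqrt{h})$ with $\hat h\circ g=\delta_g\hat h$.
If $\alpha_g(y)<\delta_g$, then $\hat h$ vanishes along the orbit of $y$.

Let $\mathbf{h}(y)$ be the vector of heights of $y$ for a basis of $\Nc(Y)$.
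All eigenvalues of $g^*$ on this space have modulus $<1$.
So after iteration,
$$\|\mathbf{h}(g(y))\|\le\tfrac12\|\mathbf{h}(y)\|+c_1\sqrt{h(y)}.$$
Heights of effective divisors are bounded below off their supports.
So on $Y\setminus\mathbf{B}$ we have $h\le c_2(|h_D|+\|\mathbf{h}\|+\sqrt{h})$, and hence
$$h\le c_3(|\hat h|+\|\mathbf{h}\|+1).$$

Let $y\notin\mathbf{B}$ with $\alpha_g(y)<\delta_g$.
Along its orbit, these inequalities give
$$\|\mathbf{h}\circ g\|\le\tfrac34\|\mathbf{h}\|+c_4,$$
with $c_4$ independent of $y$.
So the orbit has bounded height.
By Northcott's theorem it is finite, and $y$ is periodic.
Taking the maximum over the cycle, we find $\|\mathbf{h}(y)\|\le4c_4$.
Thus $h(y)\le c_3(4c_4+1)$.
A second use of Northcott's theorem gives sAND.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm-C}]
We may assume $\delta_f>1$.
Let $(Y,g)$ be as in Lemma \ref{lem-exist}.
By Lemma \ref{lem-up}, it suffices to prove sAND for $g$.
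By Proposition \ref{prop-tower} and Lemma \ref{lem-bottom}, either $g$ is $\delta$-hyperbolic, or $Y$ is birational to a quotient abelian variety of $X_0$.

In the first case, apply Proposition \ref{prop-height}.
In the second case, the quotient is defined over $\Qb$, and $g$ acts on it biregularly.
Since sAND holds on abelian varieties \cite[Section 5]{MMSZ23}, Lemma \ref{lem-up} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm-D}]
By Lemmas \ref{lem-exist} and \ref{lem-up}, there is a counterexample $(X,f)$ with $X$ smooth, $f$ $\delta$-primitive and $\delta_f>1$.
By Lemma \ref{lem-up}, every birational model on which an iterate of $f$ acts biregularly is again a counterexample.
By Proposition \ref{prop-height}, applied to equivariant resolutions, none of these is $\delta$-hyperbolic.

Suppose $X$ is uniruled.
By \cite{BCHM10}, some MMP of $X$ ends with a Fano contraction.
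A divisorial contraction or a flip with periodic exceptional locus is equivariant after iteration \cite[Lemma 6.2]{MZ18}.
By Theorem \ref{mainthm-A}(1), not all birational steps can be of this kind.
By Theorem \ref{mainthm-A}(2), the first step with non-periodic exceptional locus is a flip.
\end{proof}

\end{document}
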